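\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\UL}{\widehat{U(\cL)}_K}

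\begin{document}

\title{Gabber's inequality for affinoid envelopes and the $p$-adic Dixmier-Moeglin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cL$ be a Lie lattice in an arbitrary finite dimensional $p$-adic Lie algebra $\g$. We prove that every simple module $M$ over the affinoid envelope $\UL$ satisfies $\GK(U(\g)/\Ann M)\leq 2d(M)+t(\g)$, where $d$ is the canonical dimension and $t(\g)$ is the codimension of $\ad\g$ in its algebraic hull. The bound is attained for every value of $t(\g)$, and for algebraic $\g$ it is the exact analogue of Gabber's inequality. We deduce lower bounds for the dimension of admissible locally analytic representations, and show that chains of primes of $\UL$ lying over a primitive ideal of $U(\g)$ have length at most $t(\g)$. The Dixmier-Moeglin equivalence follows when $t(\g)=0$. Three dimensional examples with $t(\g)=1$ show that the deformed equivalence conjectured by Jones is false in general.
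\end{abstract}

\tableofcontents

\section{Motivation}

\noindent Let $p$ be any prime and let $K$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\cO$, uniformiser $\pi$ and residue field $\kappa$. All Lie algebras are finite dimensional.

\subsection{Classical Motivation -- Primitive ideals and growth}

A prime ideal $P$ of a Noetherian $K$-algebra $R$ is called:

\begin{itemize}
\item \emph{primitive} if it is the annihilator of a simple module;
\item \emph{rational} if the centre of the Goldie quotient ring $\Frac(R/P)$ is algebraic over $K$;
\item \emph{weakly rational} if the centre of $R/P$ is algebraic over $K$;
\item \emph{locally closed} if it is not the intersection of the primes strictly containing it.
\end{itemize}

\noindent The \emph{Dixmier-Moeglin equivalence} holds for $R$ if the primitive, rational and locally closed primes coincide. It holds for every enveloping algebra $U(\g)$ \cite{Dixmier,Moeglin,IS}. A second basic theorem, due to Gabber, says that a module cannot be much smaller than the algebra acting on it: if $\g$ is algebraic and $M$ is finitely generated, then $\GK(U(\g)/\Ann M)\leq 2\GK M$ \cite[Theorem 9.11]{KL}.\\

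\noindent Now let $\cL$ be a Lie lattice in $\g$. Its \emph{affinoid envelope} $\UL$ is obtained by completing $U(\cL)$ $\pi$-adically and inverting $\pi$. Jones \cite{Jones} conjectured that it satisfies the \emph{deformed Dixmier-Moeglin equivalence}: for each prime $P$ and all large $n$, the ideal $P\cap\widehat{U(\pi^n\cL)}_K$ is primitive if and only if it is weakly rational, if and only if it is locally closed. He proved this for nilpotent metabelian $\g$, building on a case due to Lewis. For split semisimple $\g$ and its standard lattices, Stanciu \cite{Stanciu} described the primitive ideals using highest weight modules. The difficulty in general is to rule out ideals of the completion that $U(\g)$ cannot see. We will do this by bounding the size of modules from below.

\subsection{Second motivation -- $p$-adic representations}

Such bounds matter in their own right, because distribution algebras of $p$-adic Lie groups are built from affinoid envelopes. The size of a module $M$ is measured here by its \emph{canonical dimension} $d(M)$.

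Ardakov and Wadsley \cite{AW} proved Bernstein's inequality for Tate-Weyl algebras. For split semisimple groups and very good $p$, they deduced that an infinite dimensional admissible Banach representation has dimension at least half that of the minimal nilpotent orbit. This was extended to locally analytic representations in \cite{Schmidt2} and to non-split groups in \cite{AJ}, and Bode \cite{Bode} proved Bernstein's inequality for completed rings of differential operators. The minimal orbit bound does not depend on the annihilator of the representation. Upper bounds for Banach representations with an infinitesimal character are given in \cite{DPS,Sorgdrager}.

\subsection{Main results}

\begin{definition}
Let $H$ be the algebraic adjoint group of $\g$, that is, the smallest algebraic subgroup of $GL(\g)$ whose Lie algebra contains $\ad\g$. The \emph{defect} of $\g$ is $t(\g):=\dim H-\dim\ad\g$.
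\end{definition}

\noindent The defect is zero for the Lie algebra of any linear algebraic group, so in particular for nilpotent and reductive $\g$. Our main theorem, proved in section 5, places no condition on $\g$, $\cL$ or $p$.

\begin{main}\label{A}
Let $M$ be a finitely generated $\UL$-module, and let $Q$ be a primitive ideal of $U(\g)$ which is a minimal prime over $\Ann_{U(\g)}M$. Then
\[\GK(U(\g)/Q)\leq 2d(M)+t(\g).\]
If $M$ is simple with annihilator $P$ in $\UL$, then $Q:=P\cap U(\g)$ is primitive, and
\[d\big(\UL/P\big)\leq\GK(U(\g)/Q)\leq 2d(M)+t(\g).\]
\end{main}

\noindent\textbf{Note:} Equality is attained for every value of $t(\g)$ (Proposition \ref{sharp}). Unlike in Gabber's theorem, some hypothesis on $Q$ is needed. An abelian $\g$ of any dimension acts on $M=K\langle s\rangle$ through $s$ and further algebraically independent elements of $\cO\langle s\rangle$, and then $d(M)=1$ while $\Ann_{U(\g)}M=0$.

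\begin{main}\label{B}
Let $G$ be a $p$-adic Lie group, $\g=K\otimes_{\mathbb{Q}_p}\mathrm{Lie}(G)$, and let $\Pi\neq0$ be an admissible locally analytic representation of $G$ over $K$. If $U(\g)/\Ann\Pi$ has finite length as a bimodule, then
\[2\dim\Pi\geq\GK(U(\g)/\Ann\Pi)-t(\g).\]
This applies, with $t(\g)=0$, whenever $\g$ is reductive and $\Pi$ has an infinitesimal character. If its Harish-Chandra parameter $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle\notin\mathbb{Z}\setminus\{0\}$ for all roots $\alpha$, then $\dim\Pi$ is at least the dimension of the flag variety of $\g$.
\end{main}

\noindent In section 6 we apply the same estimate to two-sided ideals.

\begin{main}\label{C}
Let $Q$ be a primitive ideal of $U(\g)$. Every prime $P$ of $\UL$ with $P\cap U(\g)=Q$ satisfies
\[\GK(U(\g)/Q)-t(\g)\leq d\big(\UL/P\big)\leq\GK(U(\g)/Q),\]
and every chain of such primes has length at most $t(\g)$. Hence if $t(\g)=0$, then $\UL$ satisfies the Dixmier-Moeglin equivalence. If $\g$ is nilpotent, then every weakly rational prime of $\UL$ is maximal.
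\end{main}

\noindent So in the nilpotent case Jones's conjecture holds without deforming. In section 7 we show that it fails in defect one, and that all three conditions in the equivalence are then distinct.

\begin{main}\label{D}
There are three dimensional solvable Lie algebras $\g_1,\g_2$ of defect one such that:

\noindent $(i)$ in every affinoid envelope of $\g_1$, the zero ideal is rational but not primitive;

\noindent $(ii)$ for a suitable Lie lattice $\cL\subseteq\g_2$ and every $n\geq0$, the zero ideal of $\widehat{U(\pi^n\cL)}_K$ is primitive but not locally closed.
\end{main}

\noindent We do not determine exactly which Lie algebras of positive defect satisfy the equivalence.\\

\noindent Gabber's proof compares rates of growth of $U(\g)$ and $M$. As the note above shows, $U(\g)$-growth inside $M$ is not controlled by $d(M)$, so we argue differently. We combine $M$ with its dual to form a bimodule, and induce this to a module over a ring of differential operators on $H$. A rank computation bounds the dimension of the induced module from above (section 4), and a local form of Bernstein's inequality bounds it from below (section 3). The latter is a $p$-adic version of Joseph's counting proof of Bernstein's inequality (see \cite[Chapter 8]{KL}), and the former uses an argument of Stafford \cite{Stafford}.

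\section{Preliminaries}

Fix $\g$ and $\cL$, and put $U:=U(\g)$, $A^\circ:=\widehat{U(\cL)}$ and $A:=\UL$. We write $U_j(\cL)$ for the PBW filtration, and $\overline{X}:=X/\pi X$ for any $\cO$-module $X$.

\subsection{Lattices and Dimension}

We use the following standard facts; see \cite[\S\S2--3]{AW}. The rings $A^\circ$ and $A$ are Noetherian, and $A$ is flat over $U$ on both sides. A $\pi$-adically complete $U(\cL)$-module with finitely generated reduction is a finitely generated $A^\circ$-module, and every finitely generated $A^\circ$-module is complete. A \emph{lattice} in a finitely generated $A$-module $M$ is a finitely generated $A^\circ$-submodule $M^\circ$ spanning $M$. It makes $M$ a Banach space in which all submodules are closed. By density of $U$, continuous $U$-linear maps between such modules are $A$-linear.\\

\noindent Let $X$ be a finitely generated module over $U$ or $U(\overline{\cL})$, with $\GK X\leq d$ and a good filtration $(X_j)$. Its \emph{multiplicity} is defined by $\dim X_j=e_d(X)j^d/d!+o(j^d)$. It is a non-negative integer, additive on exact sequences, and positive exactly when $\GK X=d$. For $M$ as above, put
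\[d(M):=\GK\overline{M^\circ},\qquad e_d(M):=e_d(\overline{M^\circ})\quad(d\geq d(M)).\]
These do not depend on $M^\circ$, and $e_d$ is again additive. If $\Sigma$ is a finite generating set of $M^\circ$ and $M_j^\circ:=U_j(\cL)\Sigma$, then filtering by powers of $\pi$ gives, for fixed $N$,
\begin{equation}\label{length}
\mathrm{length}_{\cO}\,\frac{M_j^\circ+\pi^NM^\circ}{\pi^NM^\circ}=N\,e_d(M)\frac{j^d}{d!}+o(j^d).
\end{equation}
By \cite[Theorem 3.3]{AW}, $A$ is Auslander regular and $d(M)=\dim\g-\min\{i:\Ext^i_A(M,A)\neq0\}$. So $d(M)$ is the canonical dimension.

\begin{lemma}\label{tensor}
Let $M$ be a finitely generated $A$-module.

\noindent $(i)$ If $W$ is a finite dimensional $\g$-module with an $\cL$-stable lattice $W^\circ$, then $W\otimes M$ is a finitely generated $A$-module and $d(W\otimes M)\leq d(M)$.

\noindent $(ii)$ If $J$ is an ideal of $U$, then $JM$ is an $A$-submodule of $M$, and $JA=AJ$.
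\end{lemma}

\begin{proof}
$(i)$ The module $W^\circ\otimes M^\circ$ is complete, and tensoring a good filtration of $\overline{M^\circ}$ with $\overline{W^\circ}$ gives a good filtration of its reduction.

$(ii)$ We have $J=WU$ for some finite dimensional $\ad$-stable subspace $W$, and $JM$ is the image of the continuous $U$-linear map $W\otimes M\to M$. Taking $M=A$ gives $AJ\subseteq JA$, and the reverse inclusion follows by symmetry.
\end{proof}

\subsection{Critical Modules}

A finitely generated module $M\neq0$ is \emph{critical} if $d(M/M')<d(M)$ for all submodules $M'\neq0$. We call it \emph{$Q$-critical} if, in addition, every non-zero submodule has annihilator $Q$ in $U$.

\begin{lemma}\label{critical}
If $M$ is a finitely generated $A$-module and $Q$ is a minimal prime over $\Ann_UM$, then $M$ has a $Q$-critical subquotient.
\end{lemma}

\begin{proof}
In a non-zero module, a non-zero submodule minimising first dimension and then multiplicity is critical, and so are its non-zero submodules. One of these with maximal annihilator $Q'$ in $U$ is $Q'$-critical, and $Q'$ is prime by Lemma \ref{tensor}$(ii)$. So $M$ has a finite series with $Q_i$-critical factors, for primes $Q_i\supseteq\Ann_UM$. A product of the $Q_i$ kills $M$, so some $Q_i$ lies in $Q$, and hence equals $Q$.
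\end{proof}

\noindent The same argument shows that finitely generated modules over an enveloping algebra have finite series whose factors are critical for $\GK$.

\subsection{Rational Ideals}

Let $R$ be a prime Noetherian ring, $C$ the centre of $\Frac R$, and $J$ a non-zero ideal of $R$. Martindale's lemma \cite{Martindale} gives, for $a_i,b_i\in R$,
\begin{equation}\label{Mart}
\sum_i a_ixb_i=0\text{ for all }x\in J\iff\sum_i a_i\otimes b_i=0\text{ in }\Frac R\otimes_C\Frac R.
\end{equation}
In particular, if $b\neq0$, then $axb=bxa$ holds for all $x\in R$ if and only if $a\in Cb$.

\begin{lemma}\label{mult-algebra}
Let $Q$ be a prime ideal of $U$, $R:=U/Q$ and $T:=U\otimes U^{op}$. Let $I$ be the annihilator in $T$ of the bimodule $R$. Then $I$ is prime, and $\sum a_i\otimes b_i\in I$ if and only if $\sum b_iua_i\in Q$ for all $u\in U$. If $Q$ is rational, then $\GK(T/I)=2\GK R$.
\end{lemma}

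\begin{proof}
By (\ref{Mart}), every non-zero sub-bimodule of $R$ has annihilator $I$, so $I$ is prime. The second claim holds because the right side of (\ref{Mart}) is symmetric.

The ring $\Frac R\otimes_K\overline{K}$ is Noetherian and free over $C\otimes_K\overline{K}$, so the latter is Noetherian. If $C$ is algebraic over $K$, this forces $[C:K]<\infty$. Write $R_j$ for the PBW filtration of $R$. By (\ref{Mart}), the image of $R_j\otimes R_j$ in $T/I$ has dimension at least $(\dim_KR_j/[C:K])^2$. So $\GK(T/I)\geq2\GK R$, and the reverse inequality is clear.
\end{proof}

\noindent We quote two results about $A$. They are not needed for the first part of Theorem \ref{A} or for Theorem \ref{B}.

\begin{itemize}
\item \emph{Quillen's lemma}: every endomorphism of a simple $A$-module is algebraic over $K$. This is \cite[Corollary 8.6]{AW}, as extended in \cite[Theorem 6.4.6]{thesis}.
\item Every prime ideal of $A$ is an intersection of primitive ideals. This is \cite[Theorem 5.2]{Jones}, whose proof makes no use of nilpotence.
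\end{itemize}

\begin{lemma}\label{restrict}
Let $P$ be a prime ideal of $A$ and $Q:=P\cap U$. Then $Q$ is prime, $d(A/P)\leq\GK(U/Q)$, and
\[P\text{ locally closed}\implies P\text{ primitive}\implies P\text{ rational}\implies Q\text{ rational}.\]
\end{lemma}

\begin{proof}
The ring $R=U/Q$ is dense in $A/P$, so it is prime. The image of $U_j(\cL)$ in $A/P$ is free of rank $\dim R_j$ over $\cO$, which gives the inequality. The first implication follows from the second result quoted above. The next follows from Quillen's lemma, since the centre of $\Frac(A/P)$ embeds in the endomorphism ring of any faithful simple module \cite[4.1.6]{Dixmier}.

Finally, let $z$ be central in $\Frac R$, and choose a regular $b\in R$ with $a:=zb\in R$. The identity $axb=bxa$ extends by density to all $x\in A/P$, so $a=z'b$ with $z'$ central in $\Frac(A/P)$. If $f(z')=0$ for a polynomial $f=\sum f_iX^i$ of degree $r$, then $f(z)b^r=\sum f_ia^ib^{r-i}=f(z')b^r=0$, so $f(z)=0$.
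\end{proof}

\section{A Local Bernstein Inequality}

In this section $\cB$ is a commutative $K$-domain on which $\g$ acts by derivations, and $\cD:=\cB\#U$ is the smash product. Fix $m\geq0$, and assume that the determinants $\det(x_i\cdot f_j)_{1\leq i,j\leq m}$, for $x_i\in\g$ and $f_j\in\cB$, generate the unit ideal of $\cB$. Let $\cD^\circ$ be any $\cO$-subalgebra spanning $\cD$ over $K$.

\subsection{Ideals of Finite Index}

\begin{proposition}\label{simple}
If $m\geq1$, there is an integer $c\geq1$ with the following property. If $N\geq1$ and $\mathfrak{a}$ is an ideal of $\cD^\circ$ such that the $\cO$-module $\cD^\circ/\mathfrak{a}$ is generated by fewer than $N^{2m}$ elements, then $\pi^{cN}\in\mathfrak{a}$.
\end{proposition}

\begin{proof}
Fix a non-zero determinant $\Delta=\det(x_i\cdot f_j)$, scaled so that all $x_i$ and $f_j$ lie in $\cD^\circ$. The adjugate matrix gives $D_i\in\cD^\circ\cap\cB\g$ with $[D_i,f_j]=\delta_{ij}\Delta$. In $\cB[\Delta^{-1}]\#U\supseteq\cD$, put $\partial_i:=\Delta^{-1}D_i$, so that $[\partial_i,f_j]=\delta_{ij}$. The $\partial_i$ need not commute. Since $[D_i,\Delta^{-r}]=-r[D_i,\Delta]\Delta^{-r-1}$, every word $w$ of length at most $l$ in the $f_i$ and $\partial_i$ satisfies
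\begin{equation}\label{words}
w\Delta^{-r}\cD^\circ\subseteq\Delta^{-r-2l}\cD^\circ\quad(r\geq0),\qquad w\in\cD^\circ\Delta^{-2l}.
\end{equation}
So the $N^{2m}$ elements $\Delta^{4mN}f_1^{\alpha_1}\cdots f_m^{\alpha_m}\partial_1^{\beta_1}\cdots\partial_m^{\beta_m}$, with $0\leq\alpha_i,\beta_i<N$, lie in $\cD^\circ$. Their images span a submodule of $\cD^\circ/\mathfrak{a}$, which needs fewer than $N^{2m}$ generators. Hence there exists $u=\sum c_{\alpha\beta}f^\alpha\partial^\beta$, with all $c_{\alpha\beta}\in\cO$ and some $c_{\alpha\beta}$ a unit, such that $\Delta^{4mN}u\in\mathfrak{a}$.\\

\noindent We now extract that coefficient. Suppose $[\eta,\xi]=1$ and $v=\sum_{j<N}v_j\eta^j$, where each $v_j$ commutes with $\xi$. Writing $\theta:=[\,\cdot\,,\xi]$, we have
\[N!\,v_j=\sum_{0\leq i<N-j}(-1)^i\frac{N!}{i!\,j!}\,\theta^{i+j}(v)\,\eta^i.\]
Apply this with $(\eta,\xi)$ equal in turn to $(\partial_m,f_m),\dots,(\partial_1,f_1)$, and then $(f_m,-\partial_m),\dots,(f_1,-\partial_1)$. It shows that $(N!)^{2m}c_{\alpha\beta}$ is a $\mathbb{Z}$-linear combination of products $wuw'$, where $w,w'$ are words of length at most $4mN$. By (\ref{words}), $\Delta^{12mN}wuw'\Delta^{8mN}\in\mathfrak{a}$. Therefore $(N!)^{2m}\Delta^{20mN}\in\mathfrak{a}$.\\

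\noindent Choose once and for all such determinants $\Delta_1,\dots,\Delta_r$ and a relation $\pi^b=\sum a_i\Delta_i$ with $a_i\in\cB\cap\cD^\circ$. Raising it to the power $20mrN$ gives $(N!)^{2m}\pi^{20bmrN}\in\mathfrak{a}$. The result follows because $v_p(N!)\leq N$.
\end{proof}

\subsection{Finite Quotients}

Let $\cM$ be a Lie lattice, and let $Z$ be a finitely generated central subalgebra of $U(\overline{\cM})$ over which $U(\overline{\cM})$ is a finite module.

\begin{proposition}\label{quotients}
Let $X$ be a $\pi$-torsionfree $U(\cM)$-module with $\overline{X}$ finitely generated, and suppose that $\Supp_Z\overline{X}$ has an irreducible component of dimension $d_0$. Then for each $l\geq1$, $X$ has a finite quotient module $X_l$ with $\pi^lX_l\neq0$, generated over $\cO$ by $O(l^{d_0})$ elements.
\end{proposition}

\begin{proof}
Completing $X$ does not change the modules $X/\pi^kX$ and introduces no torsion, so we may assume that $X$ is finitely generated over $\Gamma:=\widehat{U(\cM)}$. Choose a maximal ideal $\mathfrak{m}$ of $Z$ lying on the given component and on no other. Then $\mathfrak{m}\overline{X}\neq\overline{X}$ and $\dim_\kappa\overline{X}/\mathfrak{m}^k\overline{X}=O(k^{d_0})$. Lift generators of $\mathfrak{m}$ to $y_1,\dots,y_r\in\Gamma$, so that $[y_i,\Gamma]\subseteq\pi\Gamma$.

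Let $\bigoplus_{k\geq0}F_ks^k$ be the subring of $\Gamma[s]$ generated by $\Gamma_0:=\Gamma[\pi s,\pi s^2]$ and the $y_is$. The $F_k$ form a descending chain of ideals of $\Gamma$, with $\pi^k\in F_k$, and the image of $F_k$ in $\overline{\Gamma}$ is $\mathfrak{m}^k\overline{\Gamma}$. The ring $\Gamma_0$ is Noetherian and contains $[y_is,\Gamma_0]$ and $[y_is,y_js]$, so our subring is Noetherian by \cite[Theorem 1.6.14]{McConnell}. Thus the graded submodule $\bigoplus(F_kX\cap\pi X)s^k$ of $\bigoplus F_kXs^k$ is generated in degrees at most $b$, say, and
\[F_kX\cap\pi X\subseteq\pi F_{k-b}X\qquad(k\geq b).\]
Put $X_l:=X/F_{bl+1}X$. It is finite, and has $O(l^{d_0})$ generators by Nakayama's lemma. If $\pi^lX_l=0$, then cancelling $\pi$ in the displayed inclusion $l$ times gives $X=F_1X$, contradicting $\mathfrak{m}\overline{X}\neq\overline{X}$.
\end{proof}

\begin{theorem}\label{Bernstein}
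Suppose that $\cD^\circ$ is a quotient of $U(\cM)$, and let $X$ be a $\pi$-torsionfree $\cD^\circ$-module with $\overline{X}$ finitely generated. Then every irreducible component of $\Supp_Z\overline{X}$ has dimension at least $m$.
\end{theorem}

\begin{proof}
Assume $m\geq1$, let $d_0$ be the dimension of a component, and let $c$ be as in Proposition \ref{simple}. Let $\mathfrak{a}$ be the annihilator in $\cD^\circ$ of the module $X_{cN}$ of Proposition \ref{quotients}. Then $\cD^\circ/\mathfrak{a}$ embeds in $\mathrm{End}_{\cO}X_{cN}$, so it is generated by $O(N^{2d_0})$ elements. Since $\pi^{cN}\notin\mathfrak{a}$, it needs at least $N^{2m}$. Letting $N\to\infty$ gives $d_0\geq m$.
\end{proof}

\section{Bimodules}

Let $\cK:=\cL\times\cL^{op}$ and $\mathfrak{k}:=K\cK$, so that $T=U\otimes U^{op}=U(\mathfrak{k})$. Put $\widehat{T}:=\widehat{U(\cK)}_K$. Everything in sections 2.1 and 2.2 applies to $\cK$. Fix a prime ideal $Q$ of $U$, let $R$ and $I$ be as in Lemma \ref{mult-algebra}, and set
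\[S:=T/I,\qquad D:=\GK R,\qquad\sigma:=\GK S,\qquad\delta:=\dim H+D-\sigma.\]
This section is devoted to the following estimate.

\begin{theorem}\label{bimodule}
If $E$ is a finitely generated $\widehat{T}$-module and $I$ is a minimal prime over $\Ann_TE$, then $d(E)\geq\sigma-D-t(\g)$.
\end{theorem}

\noindent By Lemma \ref{critical}, we may and will assume that $E$ is $I$-critical. Put $d:=d(E)$, and fix a lattice $E^\circ\subseteq E$.

\subsection{Differential Operators on the Adjoint Group}

Let $\cB:=K[H]$, which is a domain since $H$ is connected. Let $\g$ act on it by
\[(x\cdot f)(g)=\tfrac{d}{ds}f(e^{-s\ad x}g)\big|_{s=0}.\]
These vector fields span a space of dimension $m:=\dim\ad\g$ at every point, so $\cD=\cB\#U$ satisfies the hypothesis of section 3.

We identify $\cD=\cB\otimes U$ with the space of regular functions $H\to U$. For $b\in U$, let $\beta(b)\in\cD$ be the function $g\mapsto g(b)$. For $x\in\g$, the two terms of $[x,\beta(b)]$ are $-[x,g(b)]$ and $[x,g(b)]$, so $\beta(b)$ commutes with $U$. It follows that $\beta(b)\beta(b')=\beta(b'b)$. Thus $a\otimes b\mapsto\beta(b)a$ is a homomorphism $T\to\cD$. For $y\in\g$ and $f\in\cB$, the commutator $[\beta(y),f]$ is the function $g\mapsto\frac{d}{ds}f(ge^{-s\ad y})|_{s=0}$.\\

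\noindent Let $\cV\subseteq\cB$ be the $\cO$-span of $\det^{-1}$ and the matrix coefficients with respect to a basis of $\cL$, and let $V:=K\cV$. By the formulae above, $[\cK,\cV]\subseteq\cV$. Since $V$ generates $\cB$, we obtain a surjection
\[\Lambda:=U(V\rtimes\mathfrak{k})\twoheadrightarrow\cD.\]
Let $W_k\subseteq\cB$ be the span of the products of at most $k$ elements of $V$.

Now put $\cX:=\cD/\cD Q=\cB\otimes R$. As $\beta(U)$ commutes with $Q$, this is a $(\cD,T)$-bimodule. We write $1$ for its canonical generator.

\begin{lemma}\label{annihilator}
The right annihilator of $1\in\cX$ in $T$ is $I$. Hence $\cX$ is a $(\cD,S)$-bimodule containing $S=1\cdot T$.
\end{lemma}

\begin{proof}
The element $1\cdot\sum a_i\otimes b_i$ is the function $g\mapsto\sum g(b_i)a_i+Q$. By the definition of $H$, the tuple $(b_i)$ generates the same subspace under $H$ as under $\ad\g$. So this function vanishes if and only if $\sum b_i'a_i\in Q$ for every tuple $(b_i')$ in that subspace. Using $b'x=xb'-[x,b']$ and induction on degree, this is equivalent to $\sum b_iua_i\in Q$ for all $u\in U$. Now apply Lemma \ref{mult-algebra}.
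\end{proof}

\noindent The spaces $\cX_k:=W_kS$ are $(T,S)$-sub-bimodules of $\cX$. They are finitely generated on the right, and their union is $\cX$.

\begin{lemma}\label{rank}
We have $\delta\geq0$, and the right $S$-module $\cX_k$ has multiplicity $e_\sigma(\cX_k)=O(k^\delta)$.
\end{lemma}

\begin{proof}
Let $T_j$ be the PBW filtration of $T$, and let $\phi(k,j)$ be the sum over $i\leq k$ of the dimension of the image of $W_i\cdot1\cdot T_j$ in $\cX_i/\cX_{i-1}$. The module $\bigoplus_i\cX_i/\cX_{i-1}$ is cyclic over $\Sym V\otimes T$, and its associated graded module for the filtration by $j$ is a cyclic bigraded module over $\Sym V\otimes\Sym\mathfrak{k}$. So $\phi(k,j)$ agrees with a polynomial when $k$ and $j$ are both large.

Since $1\cdot T_j\subseteq W_j\otimes R_j$, we have
\[0\leq\phi(k,j)\leq\dim(W_k\cdot1\cdot T_j)\leq\dim W_{k+j}\,\dim R_j=O\big((k+j)^{\dim H+D}\big).\]
Hence the polynomial has total degree at most $\dim H+D$. For fixed large $k$, its coefficient of $j^\sigma$ is $e_\sigma(\cX_k)/\sigma!$, and this is positive because $S\subseteq\cX_k$. Both claims follow.
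\end{proof}

\subsection{Generating Modules up to an Ideal}

The next lemma adapts Stafford's argument \cite{Stafford} for generating torsion modules over simple rings.

\begin{lemma}\label{generators}
Let $X$ be a finitely generated right $S$-module. There exist $x_1,\dots,x_r\in X$, with $r\leq e_\sigma(X)+\sigma$, and a non-zero ideal $J$ of $S$, such that $XJ\subseteq\sum x_iS$.
\end{lemma}

\begin{proof}
If $e_\sigma(X)>0$, then $e_\sigma(X/xS)<e_\sigma(X)$ for some $x$. So after using at most $e_\sigma(X)$ elements, we may assume that $\GK X<\sigma$. Then every element of every subquotient of $X$ has non-zero annihilator in $S$.

Call a module \emph{$\alpha$-small} if it has a finite series in which each factor is unfaithful or has $\GK\leq\alpha$. This property passes to subquotients and extensions. Since $S$ is prime, $(-1)$-small modules are unfaithful, and our $X$ is $(\sigma-1)$-small. It therefore suffices to prove: if $X$ is $\alpha$-small with $\alpha\geq0$, then $X/xS$ is $(\alpha-1)$-small for some $x$.

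Refine the series so that each factor is either $(\alpha-1)$-small, or faithful and critical of dimension $\alpha$. Let $Y\subseteq X$ be the bottom factor. By induction on the length of the series, $X/(xS+Y)$ is $(\alpha-1)$-small for some $x$. We are done if $Y$ is $(\alpha-1)$-small, or if $Y$ is critical and $xS\cap Y\neq0$. Otherwise $Y$ is faithful, so if $\mathfrak{b}\neq0$ is the annihilator of $x$, there is $y\in Y$ with $y\mathfrak{b}\neq0$. Then $(x+y)S\cap Y\supseteq y\mathfrak{b}\neq0$ and $(x+y)S+Y=xS+Y$, so $x+y$ has the required property.
\end{proof}

\subsection{The Induced Module}

Define the left $\cD$-module
\[\cN:=\cD\otimes_TE=\cX\otimes_SE,\]
and let $\cN_k$ be the image of $W_k\otimes E$, or equivalently of $\cX_k\otimes_SE$, in $\cN$.

We first make $\cN$ a $\widehat{T}$-module. By Lemma \ref{tensor}, $\mathcal{F}:=\Lambda\otimes_TE=\bigoplus_i\Sym^iV\otimes E$ is a direct sum of finitely generated $\widehat{T}$-modules. We have $\cN=\mathcal{F}/\mathfrak{J}\mathcal{F}$, where $\mathfrak{J}$ is the kernel of $\Lambda\to\cD$. The ideal $\mathfrak{J}$ is a union of finite dimensional $\ad\mathfrak{k}$-stable subspaces $W$, each with a $\cK$-stable lattice. So $\mathfrak{J}\mathcal{F}$ is the sum of the images of continuous $T$-linear maps $W\otimes\Sym^iV\otimes E\to\mathcal{F}$, each landing in finitely many summands, and it is a $\widehat{T}$-submodule.

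Thus each $\cN_k$ is a finitely generated $\widehat{T}$-module with $d(\cN_k)\leq d$. For $x\in\cX_k$, the map $E\to\cN_k$, $e\mapsto x\otimes e$, is continuous.

\begin{lemma}\label{injective}
The map $E\to\cN$, $e\mapsto1\otimes e$, is injective.
\end{lemma}

\begin{proof}
It suffices to show that the kernel $E'$ of $E\to\cX_k\otimes_SE$ is zero for each $k$. The right $S$-module $\Frac S$ is injective, so the inclusion $S\to\Frac S$ extends to $\cX_k$. Clearing denominators on the left gives a right $S$-linear map $\cX_k\to S$ sending $1$ to a regular element $c$. Hence $cE'=0$. The closure of $E'$ is then a $\widehat{T}$-submodule of $E$ on which $S$ does not act faithfully. As $E$ is $I$-critical, it is zero.
\end{proof}

\begin{proposition}\label{multiplicity}
We have $e_d(\cN_k)=O(k^\delta)$.
\end{proposition}

\begin{proof}
Fix $k$, and apply Lemma \ref{generators} to $\cX_k$ to get $x_1,\dots,x_r$ and $J$. By Lemma \ref{rank}, it is enough to prove that $e_d(\cN_k)\leq r\,e_d(E)$.

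Let $F\subseteq\cN_k$ be the image of $W_k\otimes JE$, or equivalently of $\cX_kJ\otimes_SE$. Since $E$ is $I$-critical, $JE\neq0$ and $d(E/JE)<d$. As $\cN_k/F$ is a quotient of $W_k\otimes(E/JE)$, we get $e_d(\cN_k)=e_d(F)$.

The bimodule $\cX$ is a quotient of $\Lambda$, so we can choose a finitely generated $\cO$-submodule $Y\subseteq\cX_kJ$ which is stable under $\ad\cK$ and satisfies $YS=\cX_kJ$. After rescaling the $x_i$, we have $Y\subseteq\sum x_iU_a(\cK)$ for some $a$. Let $E_j^\circ:=U_j(\cK)\Sigma$, where $\Sigma$ is a finite generating set of $E^\circ$. Let $F^\circ$ and $F_j^\circ$ be the images of $Y\otimes E^\circ$ and $Y\otimes E_j^\circ$ in $F$. Then $F^\circ$ is a lattice in $F$, and $F_j^\circ=U_j(\cK)F_0^\circ$ because $Y$ is $\ad\cK$-stable. So (\ref{length}) applies to $F_j^\circ$.

Consider the continuous $K$-linear map $\psi:E^r\to\cN_k$, $(e_i)\mapsto\sum x_i\otimes e_i$. We have
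\[F_j^\circ\subseteq\psi\big((E^\circ_{j+a})^r\big),\qquad F\cap\psi\big((\pi^bE^\circ)^r\big)\subseteq F^\circ\]
for all $j$ and some $b\geq0$. Hence the image of $F_j^\circ$ in $F^\circ/\pi^NF^\circ$ is a subquotient of the image of $(E_{j+a}^\circ)^r$ in $(E^\circ/\pi^{N+b}E^\circ)^r$. Letting $j\to\infty$ in (\ref{length}) gives $N\,e_d(F)\leq r(N+b)\,e_d(E)$. Now let $N\to\infty$.
\end{proof}

\noindent From now on we regard $E$ as a submodule of $\cN$. We need an integral form of $\cN$ in which $E$ survives modulo $\pi$.

\begin{lemma}\label{lattice}
For some $c\geq0$, the module $X:=\sum_{i\geq0}(\pi^c\cV)^iE^\circ\subseteq\cN$ satisfies $X\cap E=E^\circ$. In particular, $\overline{E^\circ}$ embeds in $\overline{X}$.
\end{lemma}

\begin{proof}
Let $\cN_k^\circ:=\sum_{i\leq k}\cV^iE^\circ$, a lattice in $\cN_k$, and let $\mathcal{G}:=\bigoplus_k\cN_k^\circ/\cN_{k-1}^\circ$. Then $\overline{\mathcal{G}}$ is a Noetherian $U(\cV\rtimes\cK)$-module, so the kernels of the surjections $\overline{\mathcal{G}}\to\pi^i\mathcal{G}/\pi^{i+1}\mathcal{G}$ are constant for $i\geq c$, say. Each summand of $\mathcal{G}$ is $\pi$-adically separated. It follows that $\pi^c\mathcal{G}$ is torsionfree, so $\pi^c$ kills the torsion of $\mathcal{G}$.

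Suppose $x=\sum_{i\leq k}\pi^{ci}x_i\in E$, with $x_i\in\cN_i^\circ$ and $k\geq1$. Then $x_k\in\cN_k^\circ\cap\cN_{k-1}$ has torsion image in $\mathcal{G}$, so $\pi^cx_k\in\cN_{k-1}^\circ$. We can therefore absorb the last term into the previous one. By induction, $x\in E^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{bimodule}}

Put $\cM:=\pi^c\cV\rtimes\cK$, and let $\cD^\circ$ be the image of $U(\cM)$ in $\cD$. The module $X$ of Lemma \ref{lattice} is a torsionfree $\cD^\circ$-module, and $\overline{X}$ is finitely generated.

Every element of $\overline{\cM}$ has a non-zero $p$-polynomial that is central in $U(\overline{\cM})$ \cite[Chapter VI, \S3]{Jacobson}. Let $Z_1$ be generated by such polynomials in the elements of a basis of $\overline{\cK}$. Then $U(\overline{\cK})$ is generated as a $Z_1$-module by finitely many elements, say $\nu$. So the $\GK$ of a finitely generated $U(\overline{\cK})$-module is the dimension of its support over $Z_1$. If $v_1,\dots,v_r$ is a basis of $\overline{\pi^c\cV}$, then the $v_i^p$ are central, and $U(\overline{\cM})$ is finite over $Z:=Z_1[v_1^p,\dots,v_r^p]$.\\

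\noindent Choose a prime $\mathfrak{q}\in\Supp_{Z_1}\overline{E^\circ}$ with $\dim Z_1/\mathfrak{q}=d$. Let $\overline{X}_k$ be the image of $\sum_{i\leq k}(\pi^c\cV)^iE^\circ$ in $\overline{X}$. It is a quotient of the reduction of a lattice in $\cN_k$, so $\GK\overline{X}_k\leq d$ and $e_d(\overline{X}_k)=O(k^\delta)$ by Proposition \ref{multiplicity}.

Every subquotient of the $U(\overline{\cK})$-module $\overline{X}_k$ with $\mathfrak{q}$ in its support contributes at least $1$ to $e_d$. So the localisation $(\overline{X}_k)_{\mathfrak{q}}$ has length $O(k^\delta)$ over $U(\overline{\cK})_{\mathfrak{q}}$. Each composition factor has length at most $\nu$ over $(Z_1)_{\mathfrak{q}}$, and therefore
\begin{equation}\label{growth}
\mathrm{length}_{(Z_1)_{\mathfrak{q}}}(\overline{X}_k)_{\mathfrak{q}}=O(k^\delta).
\end{equation}

\noindent By Lemma \ref{lattice}, $\overline{X}_{\mathfrak{q}}\neq0$, and by (\ref{growth}), each of its elements is killed by a power of $\mathfrak{q}$. So there is a minimal prime $\mathfrak{P}$ of $\Supp_Z\overline{X}$ with $\mathfrak{P}\cap Z_1=\mathfrak{q}$. It is the annihilator in $Z$ of some $y\in\overline{X}_{k_0}$. Let $\epsilon$ be the transcendence degree of $Z/\mathfrak{P}$ over $Z_1/\mathfrak{q}$. Applying polynomials of degree at most $k$ in the $v_i^p$ to $y$, we obtain a $Z_1/\mathfrak{q}$-module of rank at least $\binom{k+\epsilon}{\epsilon}$ inside $\overline{X}_{k_0+pk}$. So $\epsilon\leq\delta$ by (\ref{growth}).

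Theorem \ref{Bernstein} now gives
\[\dim\ad\g\leq\dim Z/\mathfrak{P}=d+\epsilon\leq d+\dim H+D-\sigma,\]
which is the required inequality.\qed

\section{Gabber's Inequality}

\subsection{Duality}

To turn a module into a bimodule, we need a right module of the same size with the same annihilator. We use the following consequence of Yekutieli's computation of the rigid dualising complex of $U$ \cite[Theorems 0.2 and 1.2]{Yekutieli}.

There is an automorphism $\gamma$ of $U$, of the form $x\mapsto x\pm\mathrm{tr}(\ad x)$ on $\g$, such that for every ideal $J$ of $U$ and every $b$, the right module $\Ext_U^b(U/J,U)$ is killed by $\gamma(J)$. The same holds with left and right interchanged, for an automorphism $\gamma'$ of the same form. Note that $\gamma$ preserves $U(\cL)$ and its filtration, so it extends to $A$.

\begin{lemma}\label{dual}
Let $Q$ be a prime ideal of $U$ and $M$ a $Q$-critical $A$-module. Then there is a finitely generated right $A$-module $M'$ with $\Ann_UM'=Q$ and $d(M')\leq d(M)$.
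\end{lemma}

\begin{proof}
Suppose that an ideal $J$ of $U$ kills a finitely generated $A$-module $N$. By flatness, $\Ext_A^b(A/AJ,A)=\Ext_U^b(U/J,U)\otimes_UA$. This is killed by $\gamma(J)$, since $A\gamma(J)=\gamma(J)A$. The spectral sequence of right $A$-modules
\[\Ext^a_{A/AJ}\big(N,\Ext^b_A(A/AJ,A)\big)\Longrightarrow\Ext_A^{a+b}(N,A)\]
then shows that a power of $\gamma(J)$ kills each $\Ext_A^i(N,A)$. The same holds for right modules, with $\gamma'$.

Let $j:=\dim\g-d(M)$ and $M^\vee:=\Ext_A^j(M,A)$. The Auslander condition gives $d(M^\vee)\leq d(M)$. All non-zero submodules of $M$ have dimension $d(M)$, so $M$ embeds in $\Ext_A^j(M^\vee,A)$ \cite[\S2]{Levasseur}. Hence $J:=\Ann_UM^\vee$ contains a power of $\gamma(Q)$, and $\gamma'(J)\subseteq Q$.

It follows that $\gamma(Q)\subseteq\gamma'^{-1}(Q)$. These are primes whose quotients have the same $\GK$, so they are equal. Thus $\gamma(Q)$ is the unique minimal prime over $J$. By Lemma \ref{critical}, $M^\vee$ has a subquotient with annihilator $\gamma(Q)$, and we take $M'$ to be its twist by $\gamma$.
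\end{proof}

\subsection{Proof of Theorem \ref{A}}

The primitive ideal $Q$ is rational. By Lemma \ref{critical}, we may assume that $M$ is $Q$-critical. Take $M'$ as in Lemma \ref{dual}, and let $E$ be the completed tensor product of $M$ and $M'$ over $K$. Its unit ball has reduction $\overline{M^\circ}\otimes_\kappa\overline{M'^\circ}$. So $E$ is a finitely generated $\widehat{T}$-module with $d(E)\leq2d(M)$.

Since $M\otimes M'$ is a dense subspace of $E$, we have $T/\Ann_TE=R\otimes R^{op}$, where $R=U/Q$. This algebra has $\GK$ at most $2D$, where $D=\GK R$. By Lemma \ref{mult-algebra}, its prime quotient $T/I$ has $\GK$ equal to $2D$. A proper quotient of a prime Noetherian algebra of finite $\GK$ has smaller $\GK$, so $I$ is a minimal prime over $\Ann_TE$. Theorem \ref{bimodule} gives
\[2d(M)\geq d(E)\geq2D-D-t(\g).\]
If $M$ is simple, then $P\cap U$ is rational by Lemma \ref{restrict}, and hence primitive by the classical equivalence. The remaining inequality is also part of Lemma \ref{restrict}.\qed

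\subsection{Proof of Theorem \ref{B}}

Replace $G$ by a uniform open subgroup. The dual $M$ of $\Pi$ is a coadmissible $D(G,K)$-module, so $M=\varprojlim M_r$, where $M_r$ is finitely generated over the Banach algebra $D_r(G,K)$ and contains the image of $M$ as a dense subspace. By \cite[\S8]{ST}, $\dim\Pi$ is the supremum of the numbers $\dim G-j(M_r)$, where $j$ denotes the grade over $D_r(G,K)$.

For $r$ in a cofinal set, $D_r(G,K)$ is a crossed product of the closure $U_r$ of $U$ by a finite group. Moreover, $U_r$ has an orthogonal basis of PBW monomials, and after a finite extension of $K$ it is the affinoid envelope of a Lie lattice. These facts go back to Frommer; see \cite[Theorem 1.4.2]{Kohlhaase} and \cite{Schmidt1}. Grades are unchanged by finite extension of $K$ and by restriction to $U_r$ \cite[\S5.4]{AB}. So $\dim\Pi\geq d(M_r)$, with $M_r$ viewed as a module over this affinoid envelope.\\

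\noindent The ideal $J:=\Ann_UM$ is the image of $\Ann\Pi$ under the antipode, and it is the intersection of the descending family $\Ann_UM_r$. As $U/J$ has finite length as a bimodule, $J=\Ann_UM_r$ for some $r$ as above. Extend $K$ as required for this $r$, which changes neither side of the inequality and preserves the finite length hypothesis. Choose a minimal prime $Q$ over $J$ with $\GK(U/Q)=\GK(U/J)$. Then $U/Q$ has a smallest non-zero ideal, so $Q$ is locally closed and hence primitive. Theorem \ref{A} applied to $M_r$ gives the inequality.

Finally, let $\g$ be reductive, and let $U_\lambda$ be the quotient of $U$ attached to the infinitesimal character. Over $\overline{K}$, the lattice of ideals of $U_\lambda$ embeds in the lattice of submodules of a dominant Verma module \cite[Theorem 4.3]{BG}. So $U_\lambda$ has finite length as a bimodule. Under the stated condition on $\lambda$ this Verma module is simple, so $U/\Ann\Pi=U_\lambda$. The $\GK$ of $U_\lambda$ is twice the dimension of the flag variety.\qed

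\section{Prime Ideals}

We can now compare the prime spectra of $A$ and $U$.\\

\noindent\emph{Proof of Theorem \ref{C}.} Let $P\cap U=Q$ be primitive, with $D=\GK(U/Q)$. The bimodule $A/P$ is a cyclic $\widehat{T}$-module. Its dimension over $\widehat{T}$ is $d(A/P)$, because $U_j(\cK)\cdot1=U_j(\cL)\cdot1$. Since $U/Q$ is dense in $A/P$, its annihilator in $T$ is $I$. So Theorem \ref{bimodule} and Lemma \ref{mult-algebra} give $d(A/P)\geq D-t(\g)$. The upper bound is in Lemma \ref{restrict}.

If $P\subsetneq P'$ are primes, then $P'/P$ contains a regular element of $A/P$, so $d(A/P')<d(A/P)$ by additivity of multiplicity. This gives the bound on chains.\\

\noindent Now let $t(\g)=0$. By Lemma \ref{restrict}, it remains to prove that a rational prime $P$ is locally closed. The ideal $Q=P\cap U$ is rational, so it is primitive and locally closed in $U$. Let $J\supsetneq Q$ be the intersection of the primes of $U$ strictly containing $Q$. Every prime $P'\supsetneq P$ has $P'\cap U\neq Q$ by the bound on chains, so it contains $J$. Since $J\not\subseteq P$, the ideal $P$ is locally closed.

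Finally, let $\g$ be nilpotent and $P$ weakly rational. By density, the centre of $U/Q$ lies in that of $A/P$, so $Q$ is weakly rational, and hence maximal by \cite[Proposition 4.7.4]{Dixmier}. Every prime containing $P$ therefore lies over $Q$, and so equals $P$.\qed\\

\noindent\textbf{Note:} For nilpotent $\g$, it follows from \cite[Theorem 5.8]{Jones} that every weakly rational prime is the annihilator of an affinoid Dixmier module. So one can always take $n=0$ in \cite[Theorem A]{Jones}, as was anticipated there.

\section{Lie Algebras of Positive Defect}

\subsection{Sharpness}

Choose $\mathbb{Q}$-linearly independent elements $\alpha_0=1,\alpha_1,\dots,\alpha_t$ of $\mathbb{Z}_p$. Let $\g$ have basis $h,X_0,\dots,X_t$, where the $X_i$ commute and $[h,X_i]=\alpha_iX_i$. The algebraic hull of $K\ad h$ is the Lie algebra of a torus of dimension $t+1$, so $t(\g)=t$.

For $0\neq c\in\cO$, let $\cL'_c$ be the lattice spanned by $ch,X_0,\dots,X_t$. The Tate algebra $M_c:=K\langle ch\rangle$ is a module over $\widehat{U(\cL_c')}_K$, where $h$ acts by multiplication and $(X_i\phi)(h)=\phi(h-\alpha_i)$.

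\begin{proposition}\label{sharp}
The module $M_c$ is faithful, and it is simple over any subalgebra containing $K\langle ch\rangle$ and $X_0$. Moreover $d(M_c)=1$, so $\GK(U(\g)/\Ann M_c)=t+2=2d(M_c)+t(\g)$.
\end{proposition}

\begin{proof}
A submodule is an ideal of $K\langle ch\rangle$ stable under $h\mapsto h-1$. A non-zero ideal has finitely many zeros, so a non-zero stable ideal has none and is the whole ring. Clearly $d(M_c)=1$.

Suppose that $\sum_\nu f_\nu(h)X^\nu$ kills $M_c$, where $f_\nu\in K\langle ch\rangle$ tends to $0$. For $h_0\in\mathbb{Z}_p$, the functional $\phi\mapsto\sum_\nu f_\nu(h_0)\phi(h_0-\nu\cdot\alpha)$ on $C(\mathbb{Z}_p,K)$ is continuous and kills polynomials. So it is zero by Mahler's theorem. The points $h_0-\nu\cdot\alpha$ are distinct, so testing on characteristic functions of small discs gives $f_\nu(h_0)=0$. Hence every $f_\nu$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

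Every affinoid envelope is a domain, since $U(\overline{\cL})$ is one. So the zero ideal is always prime.\\

\noindent $(i)$ Let $\g_1=Kh\ltimes K^2$, where $h$ acts as a Jordan block with eigenvalue $1$. The algebraic hull contains both Jordan components of $\ad h$, and $t(\g_1)=1$. After renaming $h$, any Lie lattice in $\g_1$ has a basis $h,x,y$ with
\[[h,x]=cx,\qquad[h,y]=cy+bx,\qquad[x,y]=0,\qquad b,c\in\cO\setminus\{0\}.\]

\noindent\emph{The zero ideal is rational.} Every element of $A$ is uniquely a convergent sum of components in the spaces $A_n:=\bigoplus_{i+j=n}x^iy^jK\langle h\rangle$. For $f\in K\langle h\rangle$, we have $f(h)x=xf(h+c)$ and $f(h)y=yf(h+c)+bxf'(h+c)$. So $\Gamma:=\bigoplus A_n$ is a graded subring of $A$, and is an iterated Ore extension of $K\langle h\rangle$.

Put $\Phi:=\Frac K\langle h\rangle$ and $w:=yx^{-1}$. Then $\Gamma$ has the same quotient ring as the skew Laurent ring $\Gamma':=\Phi[w][x^{\pm1}]$, in which $[f,w]=bf'$, $fx=xf(h+c)$ and $xw=wx$. The Ore extension $\Phi[w]$ is simple with centre $K$. Its units commute with $h$, so no non-zero power of conjugation by $x$ is inner on it. Hence $\Gamma'$ is simple with centre $K$ \cite[\S1.8]{McConnell}, and $\Frac\Gamma$ has centre $K$.

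Let $z\neq0$ be central in $\Frac A$, and choose $0\neq v\in A$ with $u:=zv\in A$. Then $urv=vru$ for all $r\in A$. The lowest non-zero components $u_0$ and $v_0$ satisfy the same identity for all $r\in\Gamma$. So $u_0=\lambda v_0$ for some $\lambda\in K$, by (\ref{Mart}). If $z\neq\lambda$, the same argument shows that the lowest component of $u-\lambda v$ is a scalar multiple of $v_0$. This is impossible, as it has higher degree. So $z\in K$.\\

\noindent\emph{The zero ideal is not primitive.} Suppose that $M$ is a faithful simple module. Since $xA=Ax$, the element $x$ acts bijectively on $M$, with bounded inverse. Choose $a\geq1$ with $\|x^{-1}\|\leq|\pi|^{1-a}$ on $M$. Then the action of $B:=K\langle x,y\rangle$ on $M$ extends to $B':=B\langle\pi^ax^{-1}\rangle$, compatibly with the derivation $\ad h$.

Choose a power $q$ of $p$ such that $\eta:=qcy/(bx)$ has norm at most $|p|^2$ in $B'$, and put
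\[\zeta:=x^q\exp(-\eta)\in B'.\]
We have $[h,\eta]=qc$ and $[h,x^q]=qcx^q$, so $[h,\zeta]=0$ and $\zeta$ is an endomorphism of $M$. By Quillen's lemma, $f(\zeta)M=0$ for some irreducible polynomial $f$ over $K$. Since $\|\zeta^{-1}\|\leq|\pi|^{(1-a)q}$ on $M$, the roots of $f$ have absolute value at least $|\pi|^{(a-1)q}$.

On the domain $\{|x|\geq|\pi|^a\}$ of the unit bidisc we have $|\zeta|=|x|^q$, so $f(\zeta)$ has no zeros on $\{|x|=|\pi|^a\}$. Therefore the ideal generated by $f(\zeta)$ on $\{|x|\geq|\pi|^a\}$ and the unit ideal on $\{|x|\leq|\pi|^a\}$ glue to a coherent ideal sheaf on the bidisc. By Kiehl's theorem \cite[\S6.1]{Bosch}, there is an ideal $\mathfrak{b}$ of $B$ with $\mathfrak{b}B'=f(\zeta)B'$. Setting $y=0$ shows that $f(\zeta)\neq0$. So $\mathfrak{b}\neq0$ and $\mathfrak{b}M=0$, a contradiction.\\

\noindent $(ii)$ Let $\g_2$ be the Lie algebra of section 7.1 with $t=1$ and $\alpha:=\alpha_1\in p\mathbb{Z}_p\setminus\mathbb{Q}$. Put $x:=p^2X_0$ and $u:=X_1-X_0$, so that
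\[[p^2h,x]=p^2x,\qquad[p^2h,u]=p^2\alpha u+(\alpha-1)x.\]
For $0\neq c\in p^2\cO$, the elements $ch,x,u$ span a Lie lattice $\cL_c\subseteq\cL_c'$. Take $\cL:=\cL_{p^2}$. Rescaling $x$ and $u$ identifies $\pi^n\cL$ with $\cL_c$ for $c=\pi^np^2$, so it suffices to treat $A=\widehat{U(\cL_c)}_K$.

Every element of $A$ is uniquely a sum $\sum b_i(ch)^i$, with $b_i\in B:=K\langle x,u\rangle$ tending to $0$. Since $B\to K\langle X_0,X_1\rangle$ is injective, so is $A\to\widehat{U(\cL_c')}_K$. By Proposition \ref{sharp}, $M_c$ is a faithful simple $A$-module, so the zero ideal is primitive.\\

\noindent For $\xi\in\cO^\times$, define $\phi_\xi:B\to K\langle s\rangle$ by
\[x\mapsto\xi e^{p^2s},\qquad u\mapsto\xi p^{-2}\big(e^{\alpha p^2s}-e^{p^2s}\big).\]
This map intertwines $\ad(p^2h)$ with $d/ds$. We have $\phi_\xi(u)\equiv\xi(\alpha-1)s$ modulo $p\cO\langle s\rangle$, and $\xi(\alpha-1)$ is a unit. So $\phi_\xi$ restricts to an isomorphism $K\langle u\rangle\to K\langle s\rangle$, and its kernel is generated by $x-g_\xi(u)$ for some $g_\xi\in\cO\langle u\rangle$ with $g_\xi(0)=\xi$. These kernels are infinitely many distinct height one primes of $B$, so their intersection is zero.

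The map $\phi_\xi$ extends to a surjection from $A$ onto the completed Ore extension of $K\langle s\rangle$ by the derivation $cp^{-2}d/ds$. This is a domain, because its unit ball reduces to an Ore extension of $\kappa[s]$. The kernel $P_\xi$ consists of the sums $\sum b_i(ch)^i$ with all $b_i\in\ker\phi_\xi$. So the $P_\xi$ are non-zero primes with intersection zero, and the zero ideal is not locally closed.\qed

\end{document}
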